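# Bracketed Conditional Gradient Methods: Optimal Rates for Stochastic Simple Bilevel Optimization with a Standard LMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a smooth stochastic objective over the solution set of a smooth convex stochastic program, when the base set is accessible only through a linear minimization oracle (LMO). For a convex outer objective, we reach accuracy $\epsilon$ at both levels with $O(\epsilon^{-2}\log(1/\delta))$ samples and $O(\epsilon^{-1})$ LMO calls, with probability $1-\delta$. Both bounds are optimal. The previous bounds for this oracle were $\tilde O(\epsilon^{-4})$ for each, and methods with a stronger halfspace oracle needed $\tilde O(\epsilon^{-2})$ calls to it. The main tool is a routine that replaces the halfspace oracle by an amortized constant number of standard LMO calls. It also gives an $O(1/k)$ rate at both levels for finite sums. For a nonconvex outer objective it gives $O(\epsilon^{-2})$ LMO calls and $\tilde O(\epsilon^{-3})$ samples. Finally, we show that the known $t^{-1/4}$ rate cannot be beaten by a method that has sub-Gaussian guarantees at all confidence levels at once.

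## 1 Introduction

The subject of this paper is the stochastic simple bilevel problem
$$F_{\rm opt}:=\min_{x\in X_{\rm opt}}\big\{F(x):=\mathbb E[f(x,\theta)]\big\},\qquad X_{\rm opt}:=\arg\min_{z\in X}\big\{G(z):=\mathbb E[g(z,\xi)]\big\}.\tag{1}$$
The set $X\subset\mathbb R^d$ is compact and convex, both objectives are smooth, and $G$ is convex with minimum $G_{\rm opt}$. A typical use is to select, among the models that fit the training data best, one with a small validation loss. We call $x\in X$ *$(\epsilon_f,\epsilon_g)$-optimal* if $F(x)-F_{\rm opt}\le\epsilon_f$ and $G(x)-G_{\rm opt}\le\epsilon_g$. A method may sample gradients and may minimize linear functions over $X$.

Three features make (1) harder than a single-level problem. First, no oracle for $X_{\rm opt}$ is available. Second, the constraint $G(x)\le G_{\rm opt}$ has no Slater point, so the right weight between $F$ and $G$ is unknown and may tend to zero with the accuracy. Third, the violation of this constraint has to be inferred from noisy gradients. We show that, for convex $F$, none of these changes the order of the complexity in $\epsilon$.

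### 1.1 Related works

**Iterative regularization methods.** The closest work is that of Giang-Tran, Shafiee and Ho-Nguyen [9], who take conditional gradient steps on $\sigma_tF+G$ with a prescribed sequence $\sigma_t\to0$. With one sample and one LMO call per iteration, their main theorem gives an outer gap $\tilde O(t^{-(1/2-p)})$ and an inner gap $\tilde O(t^{-p})$ for $p\in(0,1/2)$. The balanced rate is $\tilde O(t^{-1/4})$. The deterministic version [8] has rates $O(t^{-(1-p)})$ and $O(t^{-p})$. Projection-based regularization is studied in [12, 21].

**Projection-free methods with a halfspace oracle.** Jiang et al. [13] enclose $X_{\rm opt}$ in a halfspace obtained by linearizing $G$, and minimize over the intersection of $X$ with it. Cao et al. [3] handle noise by relaxing the halfspace and obtain the best sample bounds known to us. They also require sampled function values and sub-Gaussian noise. We use the relaxed linearization of these two papers, but not their oracle.

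**Level and bisection methods.** In the deterministic setting, bisection on the outer value gives nearly optimal projection-based methods [22, 24], at the cost of a logarithmic factor. Zhang et al. [24] also show that $|F(x)-F_{\rm opt}|$ cannot be controlled by zero-respecting first-order methods, which is why the criterion above is one-sided. Conditional gradient methods for general functional constraints use $\tilde O(\epsilon^{-2})$ LMO calls [4, 15]; see also [23]. Our routine borrows the increasing lower bound of level methods [17] and the reuse of old oracle answers from lazy conditional gradients [2].

**Nonconvex objectives.** Besides [3, 9, 13], Merchav and Sabach [18] give a deterministic proximal method with rate $O(k^{-1/3})$ that does not need compactness. The papers [1, 5] allow a nonconvex inner level and use a different stationarity measure.

### 1.2 Contributions

The table lists gradient samples / oracle calls for $\epsilon_f=\epsilon_g=\epsilon$ and fixed confidence. Additive $\tilde O(n)$ terms are omitted.

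| Setting | [9], standard LMO | [3], halfspace oracle | This paper, standard LMO |
|---|---|---|---|
| One-sample, convex | $\tilde O(\epsilon^{-4})$ / $\tilde O(\epsilon^{-4})$ | $\tilde O(\epsilon^{-2})$ / $\tilde O(\epsilon^{-2})$ | $O(\epsilon^{-2})$ / $O(\epsilon^{-1})$ |
| One-sample, nonconvex | $\tilde O(\epsilon^{-7})$ / $\tilde O(\epsilon^{-7})$ | $\tilde O(\epsilon^{-3})$ / $\tilde O(\epsilon^{-3})$ | $\tilde O(\epsilon^{-3})$ / $O(\epsilon^{-2})$ |
| Finite-sum, convex | $\tilde O(\sqrt n\epsilon^{-2})$ / $\tilde O(\epsilon^{-2})$ | $\tilde O(\sqrt n\epsilon^{-1})$ / $\tilde O(\epsilon^{-1})$ | $\tilde O(\sqrt n\epsilon^{-1})$ / $O(\epsilon^{-1})$ |
| Finite-sum, nonconvex | $\tilde O(\sqrt n\epsilon^{-4})$ / $\tilde O(\epsilon^{-4})$ | $\tilde O(\sqrt n\epsilon^{-2})$ / $\tilde O(\epsilon^{-2})$ | $\tilde O(\sqrt n\epsilon^{-2})$ / $O(\epsilon^{-2})$ |

⋄ **One-sample stochastic setting.** Theorem 1 attains the optimal sample and LMO complexities together, with no factor of $\log d$ or $\log(1/\epsilon)$. It uses only gradients and second-moment bounds on the noise. It also has an anytime form. Theorem 2 treats nonconvex $F$.

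⋄ **Finite-sum setting.** Theorem 3 gives $O(1/k)$ at both levels with $8k+O(1)$ LMO calls. To our knowledge this is new even for deterministic problems. Theorem 4 treats nonconvex $F$.

⋄ **Lower bounds.** Theorem 5 matches both parts of Theorem 1. Proposition 1 explains the trade-off in [9]. Theorem 6 drops the smoothness of the noise and loses only iterated logarithms.

Unlike the methods of [9], ours take as input the failure probability and upper bounds on the diameter, the smoothness and the noise. By Proposition 1, some dependence on the failure probability is necessary. We have not optimized constants and report no experiments. Appendix A contains the preparatory lemmas, and Appendices B–D contain the proofs for Sections 2–4.

## 2 Algorithm and convergence results for the one-sample stochastic setting

Let $D$ bound the diameter of $X$, and let $L_f,L_g>0$ be Lipschitz constants of $\nabla F,\nabla G$. Algorithms are stated in *normalized units*: lengths are divided by $D$, $F$ by $L_fD^2$, and $G$ by $L_gD^2$, so that $D=L_f=L_g=1$. We also subtract constants so that $F$ and $G$ vanish at the starting point $x_1$. For $H\in\{F,G\}$, the *tangent* at $w$ is the affine function
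$$H_w(v):=H(w)+\nabla H(w)^\top(v-w).$$

The Bracketed Conditional Gradient method (BCG) keeps two sequences. The sequence $y_k$ minimizes $G$ alone and supplies an estimate $\gamma_k$ of $G_{\rm opt}$. The sequence $x_k$ moves toward a point where both estimated tangents are small.

> **Algorithm 1 (BCG).** Choose $x_1=y_1\in X$ and set $P:=(x_1,x_1)$. For $k=1,2,\dots$, with $\alpha_k:=2/(k+1)$ and $\eta_k:=3\alpha_k$:
> 1. Form affine estimates $\hat F_k,\hat G_k,\tilde G_k$ of $F_{x_k},G_{x_k},G_{y_k}$.
> 2. Take $u_k\in\arg\min_X\tilde G_k$. Set $y_{k+1}:=y_k+\alpha_k(u_k-y_k)$ and $\gamma_k:=\tilde G_k(y_{k+1})$.
> 3. Set $\phi_k:=\hat F_k-\eta_k$ and $\psi_k:=\hat G_k-\gamma_k-3\eta_k$. If $k=1$, set $\ell:=\min_X\phi_1$.
> 4. Set $v_k:=\texttt{Bracket}(\phi_k,\psi_k,\eta_k)$ and $x_{k+1}:=x_k+\alpha_k(v_k-x_k)$.

The routine $\texttt{Bracket}$ retains a *level* $\ell$ and a pair $P=(a,b)$ of points of $X$ from one call to the next. For affine inputs $\phi,\psi$, a point $v\in X$ and a weight $p\in[0,1]$, define
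$$\Lambda_v(p):=p(\phi(v)-\ell)+(1-p)\psi(v),\qquad m_P:=\min\{\Lambda_a,\Lambda_b\},\qquad I(P):=\{p\in[0,1]:m_P(p)>0\}.$$
The interval $I(P)$ is the *bracket*. By the minimax theorem,
$$h(P):=\max_{p\in[0,1]}m_P(p)=\min_{v\in[a,b]}\max\{\phi(v)-\ell,\ \psi(v)\}.\tag{2}$$
Let $v(P)$ attain the minimum. These objects always refer to the current $\phi,\psi,\ell$, and are computed in closed form from the values of $\phi,\psi$ at $a,b$.

> **Algorithm 2 ($\texttt{Bracket}(\phi,\psi,\eta)$).**
> 1. Take $u\in\arg\min_X\psi$. If $\psi(u)>0$, return $u$.
> 2. If $h(P)\le\eta$, return $v(P)$.
> 3. Let $p$ be the midpoint of $I(P)$, and take $u\in\arg\min_X\{p\phi+(1-p)\psi\}$.
> 4. Set $\ell:=\max\{\ell,\ \phi(u)+\frac{1-p}{p}\psi(u)\}$.
> 5. Let $P'$ be a pair among $(a,b),(a,u),(b,u)$ with the shortest bracket.
> 6. If $h(P')\le\eta$, return $v(P')$ and **leave $P$ unchanged**. Otherwise set $P:=P'$ and go to step 3.

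Each replacement of $P$ halves the bracket. Because of step 6, a pair is stored only while $h(P)>\eta$. Concavity then ensures that a change of $O(\eta)$ in the inputs enlarges its bracket by only a constant factor. The bisection therefore never restarts, and its amortized cost is constant.

**Estimating the tangents.** Stage $j\ge0$ consists of iterations $N,\dots,2N-1$, where $N=2^j$. For each of the three tangents, let $w_N,\dots,w_{2N-1}$ be the corresponding iterates, and put $w_i:=x_1+\frac iN(w_N-x_1)$ for $0\le i<N$. Given estimates $d_i$ of the gradients along this path, we estimate the tangent at $w_i$ by
$$v\mapsto\sum_{m<i}d_m^\top(w_{m+1}-w_m)+d_i^\top(v-w_i).\tag{3}$$

To obtain $d_i$, run $\lambda_j$ copies of the SARAH/SPIDER recursion [20, 6] on separate samples. Let $S:=1+\lceil10^5\nu^2N\rceil$, where $\nu$ is the noise level of Assumption 1 below, in normalized units. Each copy starts from the mean of $NS$ sampled gradients at $w_0$. At $w_i$ it adds the mean of $S$ fresh differences $\nabla f(w_i,\theta)-\nabla f(w_{i-1},\theta)$, or the same for $g$.

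Following [19, 10], $d_i$ is the copy that is the center of the smallest ball containing more than half of the copies. As in [9], each sample is used at no more than two points and then discarded.

**Assumption 1.** Norms are Euclidean.

(a) $X$ is convex and compact, with diameter at most $D$.

(b) $G$ is convex on $X$. The gradients $\nabla F$ and $\nabla G$ are $L_f$- and $L_g$-Lipschitz on $X$.

(c) For $x\in X$, the noise $\zeta_f(x):=\nabla f(x,\theta)-\nabla F(x)$ has mean zero and $\mathbb E\|\zeta_f(x)\|^2\le\nu_f^2$. The same holds for $g$ with $\nu_g$.

(d) For $x,y\in X$, $\mathbb E\|\zeta_f(x)-\zeta_f(y)\|^2\le\nu_f^2\|x-y\|^2/D^2$. The same holds for $g$ with $\nu_g$.

In [9], every $f(\cdot,\theta)$ is $L_f$-smooth and the noise is $\sigma_f$-sub-Gaussian. This implies (c) and (d) with $\nu_f=\max\{\sigma_f,L_fD\}$, and likewise for $g$. Our assumption is therefore weaker. We write
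$$\kappa:=\max\Big\{1,\frac{L_fD^2}{\epsilon_f},\frac{L_gD^2}{\epsilon_g}\Big\},\qquad V:=\frac{\nu_f^2D^2}{\epsilon_f^2}+\frac{\nu_g^2D^2}{\epsilon_g^2},\qquad \Delta:=F_{\rm opt}-\min_XF.$$
Throughout, $\delta\in(0,1)$, and $O(\cdot)$ in theorems and proofs hides only absolute constants.

**Theorem 1.** *Let Assumption 1 hold and let $F$ be convex. With the parameters of Appendix B.1, Algorithm 1 has the following guarantees.*

*(i) Given $\epsilon_f,\epsilon_g>0$, it draws $O((\kappa+V)\log(2/\delta))$ samples. With probability at least $1-\delta$, it returns an $(\epsilon_f,\epsilon_g)$-optimal point after at most*
$$O(\kappa)+\log_2\big(1+\Delta/(L_fD^2)\big)$$
*LMO calls.*

*(ii) Given no target accuracy, let $z_t$ be the current iterate $x_k$ when the $t$-th sample is drawn, and let $\Gamma_t:=\log(2\log(3t)/\delta)$. With probability at least $1-\delta$, for all $t\ge t_0$, where $t_0=O(\log(2/\delta))$,*
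$$F(z_t)-F_{\rm opt}\le O\Big((L_fD^2+\nu_fD)\sqrt{\Gamma_t/t}\Big),\qquad G(z_t)-G_{\rm opt}\le O\Big((L_gD^2+\nu_gD)\sqrt{\Gamma_t/t}\Big),$$
*and at most $O(\sqrt t)+\log_2(1+\Delta/(L_fD^2))$ LMO calls have been made.*

Thus both gaps are $O(t^{-1/2})$ for a given budget of $t$ samples, and $O(\sqrt{\log\log t/t})$ uniformly in $t$.

Almost sure convergence follows by repeating (i) with $\epsilon_f=\epsilon_g=2^{-i}$ and $\delta=(i+1)^{-2}$. Every run terminates by Lemma 1, and all but finitely many succeed by the Borel–Cantelli lemma. By compactness, the outputs then satisfy $G\to G_{\rm opt}$ and $F\to F_{\rm opt}$.

For nonconvex $F$ we use the Frank–Wolfe gap of [13, 3, 9],
$$\mathcal F(x):=\max_{v\in X_{\rm opt}}\nabla F(x)^\top(x-v).$$
We call $x\in X$ *$(\epsilon_f,\epsilon_g)$-stationary* if $\mathcal F(x)\le\epsilon_f$ and $G(x)-G_{\rm opt}\le\epsilon_g$.

> **Algorithm 3 (nonconvex BCG).** Given $N=2^J\ge128$, set $\alpha:=2/N$ and $\eta:=6/N$.
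> 1. Run only the $y$-updates of Algorithm 1 for $k=1,\dots,N-1$. Set $x_N:=y_N$, $P:=(x_N,x_N)$ and $\ell:=-5\eta$.
> 2. For $k\ge N$, in stages of $N$ iterations, form $\hat F_k$ and $\hat G_k$ as above. Set $\phi_k:=\hat F_k-\hat F_k(x_k)$, $\psi_k:=\hat G_k-\gamma_{N-1}-3\eta$ and $v_k:=\texttt{Bracket}(\phi_k,\psi_k,\eta)$. If this call raised $\ell$, output $x_k$. Otherwise set $x_{k+1}:=x_k+\alpha(v_k-x_k)$.

Let $R$ be a known upper bound on $\max_XF-\min_XF$, and put $T:=\kappa(1+R/\epsilon_f)$.

**Theorem 2.** *Let Assumption 1 hold. With the parameters of Appendix B.2, Algorithm 3 draws*
$$O\big((1+R/\epsilon_f)(\kappa+V)\log(2T/\delta)\big)$$
*samples. With probability at least $1-\delta$, it returns an $(\epsilon_f,\epsilon_g)$-stationary point after $O(T)$ LMO calls.*

## 3 Algorithm and convergence results for the finite-sum setting

Now let $F=\frac1n\sum_if_i$ and $G=\frac1n\sum_ig_i$. The components need not be convex.

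**Assumption 2.** Parts (a) and (b) of Assumption 1 hold. For $x,y\in X$, we have $\frac1n\sum_i\|\nabla f_i(x)-\nabla f_i(y)\|^2\le L_f^2\|x-y\|^2$, and the same holds for $g$ with $L_g$.

Only the gradient estimates change. With $\lambda$ copies, put $q:=\lceil\sqrt{n/\lambda}\rceil$ and $S:=10^5q$. At the first point of a path, and at every $q$-th point after it, compute the exact gradient and reset all copies to it. At the other points, update each copy with $S$ uniformly sampled differences.

**Theorem 3.** *Let Assumption 2 hold and let $F$ be convex. Run Algorithm 1 with $\lambda_j:=2j+\lceil\log_2(12/\delta)\rceil$. With probability at least $1-\delta$, for all $k\ge1$,*
$$F(x_{k+1})-F_{\rm opt}\le\frac{42L_fD^2}{k+2},\qquad G(x_{k+1})-G_{\rm opt}\le\frac{138L_gD^2}{k+2},$$
*and the first $k$ iterations make at most $8k+\log_2(1+\Delta/(L_fD^2))$ LMO calls. These iterations evaluate $O(n\log(2k)+k\sqrt{n\log(2k/\delta)})$ component gradients.*

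For $n=1$ all gradients are exact. The guarantee is then deterministic and takes $O(k)$ gradient evaluations, which removes the trade-off between the two levels in [8].

**Theorem 4.** *Let Assumption 2 hold. With the parameters of Appendix C.2, Algorithm 3 evaluates $O(n\log(2\kappa)+T\sqrt{n\log(2T/\delta)})$ component gradients. With probability at least $1-\delta$, it returns an $(\epsilon_f,\epsilon_g)$-stationary point after $O(T)$ LMO calls.*

## 4 Lower bounds and a weaker noise assumption

Methods in this section may be randomized. The hard instances are convex and satisfy Assumption 1. They also satisfy the assumptions of [9], with $\sigma_f=2\nu_f$ and $\sigma_g=2\nu_g$.

**Theorem 5.** *(i) Let $\delta\le1/8$. A method that returns an $(\epsilon_f,\epsilon_g)$-optimal point with probability at least $1-\delta$ on every instance needs a budget of $\Omega(V\log(1/\delta))$ samples.*

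*(ii) If its output is a convex combination of $x_1$ and the LMO answers, it needs at least $\kappa/8-1$ LMO calls in the worst case, even with exact gradients.*

*(iii) Let $D=\nu_g=1$, fix $t_0$, and let $\epsilon_t=o(\sqrt{\log\log t/t})$. No method can ensure on every instance that, with probability at least $7/8$, its iterate after $t$ samples is $(\epsilon_t,\epsilon_t)$-optimal for all $t\ge t_0$.*

These statements follow from classical arguments: a two-point test for (i), the simplex example of [11, 14] for (ii), and Farrell's bound on sequential tests [7] for (iii).

They show that the LMO count in Theorem 1(i) is optimal up to its additive term, which does not depend on the accuracy. The sample count is optimal whenever $V\ge\kappa$, which holds for all small $\epsilon_f=\epsilon_g$ if the noise is nonzero. The iterated logarithm in Theorem 1(ii) is also necessary.

The next result has no single-level counterpart. Let $\mathcal I_\mu$ be the instance
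$$X=[0,1],\qquad F(x)=x,\qquad g(x,\xi)=\xi x,\qquad \xi\sim\mathcal N(-\mu,1).$$

**Proposition 1.** *Let $\delta<1/4$. Suppose that a method using $t$ samples has outer gap below $1/2$ on $\mathcal I_0$ with probability at least $1-\delta$. Then on $\mathcal I_\mu$ with $\mu=\frac12\sqrt{\log(1/(4\delta))/t}$, its inner gap exceeds $\mu/2$ with probability at least $1/2$.*

Consider a method that does not depend on $\delta$ and has outer gap $O(t^{-(1/2-p)}\sqrt{\log(t/\delta)})$ for every $\delta$, as in [9, Theorem 1]. It meets the hypothesis with $\log(1/\delta)$ of order $t^{1-2p}$, so its worst-case inner gap is $\Omega(t^{-p})$. Hence no sharper analysis can improve the exponents in that theorem.

Finally, Assumption 1(d) can be dropped at a small cost.

**Theorem 6.** *Let Assumption 1(a)–(c) hold, let $F$ be convex, and put $\omega:=\log_2\log_2(4+R/\epsilon_f)$. An $(\epsilon_f,\epsilon_g)$-optimal point can be found with probability at least $1-\delta$ using $O(\kappa\,\omega\log(2\omega/\delta))$ LMO calls and $O((\kappa+V)\,\omega\log^2(2\omega/\delta))$ samples, each evaluated at one point.*

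We do not know whether the factors involving $\omega$ can be removed. We also do not claim that the bounds of Theorems 2 and 4, or the gradient count of Theorem 3, are optimal.

## References

[1] M. M. Ahmadi, J. Cao, A. Mokhtari, E. Yazdandoost Hamedani. Stochastic dynamic barrier perturbed gradient methods for nonconvex simple bilevel optimization. arXiv:2607.10957, 2026.

[2] G. Braun, S. Pokutta, D. Zink. Lazifying conditional gradient algorithms. *ICML*, 2017.

[3] J. Cao, R. Jiang, N. Abolfazli, E. Yazdandoost Hamedani, A. Mokhtari. Projection-free methods for stochastic simple bilevel optimization with convex lower-level problem. *NeurIPS*, 2023.

[4] Y. Cheng, G. Lan, H. E. Romeijn. Functional constrained optimization for risk aversion and sparsity control. arXiv:2210.05108, 2022.

[5] D. Cortild, M. Staudigl, J. Peypouquet, C. Cartis. Stochastic nonconvex bilevel optimization: Improved rates without rare-visit assumption. arXiv:2609.06580, 2026.

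[6] C. Fang, C. J. Li, Z. Lin, T. Zhang. SPIDER: Near-optimal non-convex optimization via stochastic path-integrated differential estimator. *NeurIPS*, 2018.

[7] R. H. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. *Annals of Mathematical Statistics*, 35, 1964.

[8] K.-H. Giang-Tran, N. Ho-Nguyen, D. Lee. A projection-free method for solving convex bilevel optimization problems. *Mathematical Programming*, 2024.

[9] K.-H. Giang-Tran, S. Shafiee, N. Ho-Nguyen. Conditional gradient methods with standard LMO for stochastic simple bilevel optimization. arXiv:2505.18037, 2025.

[10] D. Hsu, S. Sabato. Loss minimization and parameter estimation with heavy tails. *JMLR*, 17, 2016.

[11] M. Jaggi. Revisiting Frank-Wolfe: Projection-free sparse convex optimization. *ICML*, 2013.

[12] A. Jalilzadeh, F. Yousefian, M. Ebrahimi. Stochastic approximation for estimating the price of stability in stochastic Nash games. *ACM TOMACS*, 34, 2024.

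[13] R. Jiang, N. Abolfazli, A. Mokhtari, E. Yazdandoost Hamedani. A conditional gradient-based method for simple bilevel optimization with convex lower-level problem. *AISTATS*, 2023.

[14] G. Lan. The complexity of large-scale convex programming under a linear optimization oracle. arXiv:1309.5550, 2013.

[15] G. Lan, E. Romeijn, Z. Zhou. Conditional gradient methods for convex optimization with general affine and nonlinear constraints. *SIAM Journal on Optimization*, 31, 2021.

[16] G. Lan, Y. Zhou. Conditional gradient sliding for convex optimization. *SIAM Journal on Optimization*, 26, 2016.

[17] C. Lemaréchal, A. Nemirovskii, Y. Nesterov. New variants of bundle methods. *Mathematical Programming*, 69, 1995.

[18] R. Merchav, S. Sabach. A first-order method for nonconvex simple bi-level optimization. arXiv:2611.39663, 2026.

[19] A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

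[20] L. M. Nguyen, J. Liu, K. Scheinberg, M. Takáč. SARAH: A novel method for machine learning problems using stochastic recursive gradient. *ICML*, 2017.

[21] W. Song, X. Shi, R. Jiang. Sharp regularization bounds for simple bilevel optimization: A value function approach. arXiv:2612.28016, 2026.

[22] J. Wang, X. Shi, R. Jiang. Near-optimal convex simple bilevel optimization with a bisection method. *AISTATS*, 2024.

[23] X. Wang, T. K. Pong, Z. Woodstock. A conditional-gradient-based single-loop augmented Lagrangian method for inequality constrained optimization. arXiv:2605.22539, 2026.

[24] H. Zhang, L. Chen, J. Xu, J. Zhang. Functionally constrained algorithm solves convex simple bilevel problems. *NeurIPS*, 2024.

## Appendix A. Preparatory lemmas

This appendix uses normalized units, also for $\Delta$ and $R$. Let $x_{\rm opt}$ solve (1). All iterates are convex combinations of $x_1$ and LMO answers, so they lie in $X$.

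For $H\in\{F,G\}$, $w,v\in X$, $\alpha\in[0,1]$ and $w^+:=w+\alpha(v-w)$, smoothness gives
$$|H(v)-H_w(v)|\le\tfrac12\|v-w\|^2,\tag{4}$$
$$H(w^+)\le(1-\alpha)H(w)+\alpha H_w(v)+\tfrac12\alpha^2,\tag{5}$$
$$H_{w^+}\le H_w+\tfrac32\alpha\quad\text{on }X.\tag{6}$$
The last inequality follows from (4) and the identity
$$H_{w^+}(u)-H_w(u)=H(w^+)-H_w(w^+)+(\nabla H(w^+)-\nabla H(w))^\top(u-w^+).$$

### A.1 The bracketing routine

**Lemma 1.** *Consider $K$ consecutive calls $v_k=\texttt{Bracket}(\phi_k,\psi_k,\eta_k)$ with affine inputs and $\eta_1\ge\dots\ge\eta_K>0$, started from any pair and any finite level.*

*(i) Every call terminates. Let $\ell$ be the level after call $k$, and let $z\in X$ satisfy $\psi_k(z)\le0$. Then*
$$\phi_k(v_k)\le\ell+\eta_k,\qquad\psi_k(v_k)\le\eta_k.$$
*If call $k$ raised the level, then also $\ell\le\phi_k(z)$.*

*(ii) Suppose that $\phi_{k+1}\le\phi_k+\rho_k$ and $\psi_{k+1}\le\psi_k+\rho_k$ on $X$, with $\rho_k\ge0$. Suppose also that, for some $B>0$, we have $\phi_k-\ell>-B$ and $\psi_k>-B$ on $X$ throughout each call $k$. Then the total number of LMO calls is at most*
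$$2K+\log_2(1+B/\eta_K)+\sum_{k<K}\log_2(1+\rho_k/\eta_k).$$

*Proof.* We begin with two observations.

*Expansion.* Let $m$ be concave on $[0,1]$ with $m(p_0)>\eta>0$ for some $p_0$, and let $\rho\ge0$. Then
$$|\{m>-\rho\}|\le(1+\rho/\eta)\,|\{m>0\}|.\tag{7}$$
Indeed, put $\tau:=\eta/(\eta+\rho)$. If $m(p)>-\rho$, then $m((1-\tau)p_0+\tau p)>(1-\tau)\eta-\tau\rho=0$. So a homothety of ratio $\tau$ maps the first set into the second. In particular, if $m>-B$ on $[0,1]$, then
$$|\{m>0\}|\ge(1+B/\eta)^{-1}.\tag{8}$$

*Halving.* At step 3 we have $h(P)>\eta$, so $I(P)$ has positive length and $0<p<1$. After step 4, $\Lambda_u(p)\le0$. Raising $\ell$ can only lower $\Lambda_a$ and $\Lambda_b$. Hence the subset of $[0,1]$ on which $\Lambda_a,\Lambda_b,\Lambda_u$ are all positive is an interval that lies in the old bracket and misses its midpoint.

The positivity set of an affine function on $\mathbb R$ is a half-line, the whole line, or empty. Among three such sets, two are nested, so their intersection is already the intersection of two of them. Therefore $|I(P')|$ is at most half the length of the bracket used in step 3.

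(i) If $\min_X\psi_k>0$, the call ends at step 1. Otherwise let $\psi_k(z)\le0$. The choice of $u$ in step 3 gives
$$p\phi_k(u)+(1-p)\psi_k(u)\le p\phi_k(z)+(1-p)\psi_k(z)\le p\phi_k(z).$$
So step 4 never raises $\ell$ above $\phi_k(z)$. The functions $\Lambda_v$ are thus uniformly bounded below during the call. By (8), the brackets of the stored pairs have lengths bounded away from zero, and halving forces termination. The bounds on $v_k$ follow from (2).

(ii) Each call of the routine makes at most two LMO calls that do not lead to a replacement of $P$. Suppose there are $s\ge1$ replacements in total, made in calls $k_1\le\dots\le k_s$. Let $W_i$ be the length of the bracket immediately after replacement $i$. At that moment $h(P)>\eta_{k_i}$.

Until the next replacement the pair is fixed and the level does not decrease. So $m_P$ increases pointwise by at most $\sum_{k=k_i}^{k_{i+1}-1}\rho_k$. By (7), halving, and the monotonicity of $\eta_k$,
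$$W_{i+1}\le\frac{W_i}2\Big(1+\sum_{k=k_i}^{k_{i+1}-1}\frac{\rho_k}{\eta_{k_i}}\Big)\le\frac{W_i}2\prod_{k=k_i}^{k_{i+1}-1}\Big(1+\frac{\rho_k}{\eta_k}\Big).$$
Since $W_1\le1/2$, inequality (8) gives
$$(1+B/\eta_K)^{-1}\le W_s\le2^{-s}\prod_{k<K}(1+\rho_k/\eta_k).$$
Taking logarithms bounds $s$. ∎

### A.2 Convex outer level

Call an iteration *accurate* if each tangent estimate it uses has error at most $\eta_k$ on all of $X$. In the second phase of Algorithm 3, $\eta_k$ means $\eta$.

For the parameters of Algorithm 1 and any $c\ge0$, we have the implication
$$e_{k+1}\le(1-\alpha_k)e_k+c\,\alpha_k\eta_k\ \ (1\le k\le K)\quad\Longrightarrow\quad e_{k+1}\le2c\,\eta_{k+1}\ \ (1\le k\le K).\tag{9}$$
To see this, multiply by $k(k+1)$ to get $k(k+1)e_{k+1}\le(k-1)ke_k+12ck/(k+1)$. Summation yields $e_{k+1}\le12ck/(k+1)^2\le12c/(k+2)$.

**Lemma 2.** *If the first $k$ updates of $y$ are accurate, then $G(y_{k+1})-G_{\rm opt}\le5\eta_k$ and $-2\eta_k\le\gamma_k-G_{\rm opt}\le6\eta_k$.*

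*Proof.* For $i\le k$, accuracy and convexity give
$$G_{y_i}(u_i)\le\tilde G_i(x_{\rm opt})+\eta_i\le G_{\rm opt}+2\eta_i.$$
The first claim follows from (5) and (9) with $c=5/2$. By convexity and (4), $G(y_{k+1})-\alpha_k^2/2\le G_{y_k}(y_{k+1})\le G(y_{k+1})$. Since $|\gamma_k-G_{y_k}(y_{k+1})|\le\eta_k$, the second claim follows. ∎

**Proposition 2.** *Let $F$ be convex and let the first $K$ iterations of Algorithm 1 be accurate. Then*
$$F(x_{K+1})-F_{\rm opt}\le\frac{42}{K+2},\qquad G(x_{K+1})-G_{\rm opt}\le\frac{138}{K+2},$$
*and these iterations make at most $8K+\log_2(1+\Delta)$ LMO calls.*

*Proof.* By accuracy and Lemma 2, on $X$ we have
$$-2\eta_k\le\phi_k-F_{x_k}\le0,\tag{10}$$
$$-10\eta_k\le\psi_k-(G_{x_k}-G_{\rm opt})\le0.\tag{11}$$
Convexity gives $\psi_k(x_{\rm opt})\le0$ and $\phi_k(x_{\rm opt})\le F_{\rm opt}$. The initial level is at most $\phi_1(x_{\rm opt})$, so Lemma 1(i) shows that $\ell\le F_{\rm opt}$ throughout. It also gives
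$$F_{x_k}(v_k)\le F_{\rm opt}+3\eta_k,\qquad G_{x_k}(v_k)\le G_{\rm opt}+11\eta_k.$$
The two gap bounds follow from (5) and (9), with $c=7/2$ and $c=23/2$.

By (6), (10) and (11), Lemma 1(ii) applies with $\rho_k=11\eta_k$. By (4) and $\eta_k\le3$, we may take $B=\Delta+31$, and then $1+B/\eta_K\le12K(1+\Delta)$. Outside the routine there are $K+1$ LMO calls. The total is at most
$$3K+1+K\log_212+\log_2K+\log_2(1+\Delta)\le8K+\log_2(1+\Delta).\qquad∎$$

### A.3 Nonconvex outer level

**Proposition 3.** *Suppose that all iterations of Algorithm 3 are accurate. Then its second phase stops within $\bar K:=\lfloor1+RN^2/12\rfloor$ iterations, and the output is $(72/N,72/N)$-stationary. The algorithm makes $O(N+RN^2)$ LMO calls.*

*Proof.* Since $\eta=\eta_{N-1}$, Lemma 2 gives $G(x_N)-G_{\rm opt}\le5\eta$, and (11) holds with $\eta$ in place of $\eta_k$. In particular, $\psi_k\le0$ on $X_{\rm opt}$. Accuracy also gives
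$$|\phi_k(v)-\nabla F(x_k)^\top(v-x_k)|\le2\eta\qquad(v\in X).\tag{12}$$
By Lemma 1(i), $G_{x_k}(v_k)\le G_{\rm opt}+11\eta$. Induction using (5) shows that $G(x_k)-G_{\rm opt}\le12\eta=72/N$ for all $k\ge N$.

If call $k$ raises the level, then $\phi_k(z)>-5\eta$ for every $z\in X_{\rm opt}$, by Lemma 1(i). Hence $\mathcal F(x_k)\le7\eta$ by (12). If it does not, then $\phi_k(v_k)\le-4\eta$, and (5) and (12) give
$$F(x_k)-F(x_{k+1})\ge2\alpha\eta-\alpha^2/2\ge\alpha\eta=12/N^2.$$
This cannot happen $\bar K$ times.

By (6), (11) and (12), Lemma 1(ii) applies with $\rho_k:=11\eta+F(x_k)-F(x_{k+1})$. Since $\log_2(12+x)\le4+x$ for $x\ge0$, telescoping gives
$$\sum_k\log_2(1+\rho_k/\eta)\le4\bar K+R/\eta.$$
By (4) and (12), $|\phi_k|\le R+1$ on $X$, and so $\ell\le R+1$. Together with (4) and (11), this allows $B=2R+3$. Adding the $N-1$ calls of the first phase proves the claim. ∎

### A.4 Tangent estimates

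**Lemma 3.** *In a stage of length $N$, suppose that $\|d_m-\nabla H(w_m)\|\le1/(8N)$ for all $m\le i$. Then the estimate (3) is within $3/N$ of $H_{w_i}$ on $X$.*

*Proof.* The path has $N$ steps of length at most $1/N$, followed by fewer than $N$ steps of length at most $2/N$. Its length is at most $3$, so the gradient errors contribute at most $(3+1)/(8N)$. Since $H(w_0)=0$, inequality (4) bounds the error of the sum with exact gradients by $\frac12(1/N+4/N)$. ∎

In every stage the required tolerance is at least $3/N$. It therefore suffices to control the gradient errors.

**Lemma 4.** *Consider an adaptively chosen path with steps of length at most $2/N$, and use $\lambda$ copies. Say that the estimator fails if some $d_i$ has error greater than $1/(8N)$.*

*(i) Under Assumption 1, on a path of $2N$ points, it draws $O(\lambda(N+\nu^2N^2))$ samples and fails with probability at most $2^{-\lambda}$.*

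*(ii) Under Assumption 2, on a path of $Q$ points, it evaluates $O(n+Q\sqrt{n\lambda})$ component gradients and fails with probability at most $Q2^{-\lambda}$.*

*Proof.* Put $r:=1/(24N)$. Suppose that more than half of the copies are within $r$ of the true gradient. A ball of radius $2r$ around any one of these contains them all, so the selected ball has radius at most $2r$. The selected ball must contain one of these copies. Hence its center has error at most $3r=1/(8N)$.

(i) Let $e_i^c$ be the error of copy $c$ at $w_i$, with $e_{-1}^c:=0$. Condition on the history of the whole algorithm just before the samples for $w_i$ are drawn. The increments $e_i^c-e_{i-1}^c$ are then centered and independent across $c$. Their second moments are at most $s_0:=\nu^2/(NS)$ for $i=0$, and at most $s_i:=4\nu^2/(N^2S)$ for $i\ge1$. Thus
$$\sum_is_i\le9\nu^2/(NS)\le r^2/16.$$
If the algorithm stops early, take the remaining increments to be zero.

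Let $\tau_c$ be the first index with $\|e_i^c\|>r$, and define
$$Z_i^c:=\|e^c_{\min\{i,\tau_c\}}\|^2+\sum_{m>i}s_m.$$
Each $Z^c$ is a nonnegative supermartingale that starts at a value of at most $r^2/16$. By conditional independence, $\prod_{c\in C}Z_i^c$ is a supermartingale for every fixed set $C$ of copies. Markov's inequality at the last index gives
$$\mathbb P(\tau_c<\infty\text{ for all }c\in C)\le16^{-|C|}.$$
A union bound over sets of size $\lceil\lambda/2\rceil$ bounds the failure probability by $2^\lambda16^{-\lambda/2}=2^{-\lambda}$. At most $3\lambda NS$ samples are drawn.

(ii) Apply the same argument to each block between two exact gradients. There the second moments sum to at most $4q/(N^2S)\le r^2/16$, and there are at most $Q$ blocks. If $q=1$, the cost is $nQ\le Q\sqrt{n\lambda}$. Otherwise $q\le2\sqrt{n/\lambda}$, and the cost is at most $n\lceil Q/q\rceil+2Q\lambda S=O(n+Q\sqrt{n\lambda})$. ∎

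## Appendix B. Proofs of Section 2

When target accuracies are given, we first enlarge $L_f$ to $\kappa\epsilon_f/D^2$ and $L_g$ to $\kappa\epsilon_g/D^2$, and then normalize. We call this the *target normalization*. Both targets become $1/\kappa$, and the two squared noise levels sum to $V/\kappa^2$. The quantities $\Delta$ and $R$ are divided by $\kappa\epsilon_f\ge L_fD^2$.

### B.1 Proof of Theorem 1

(i) Use the target normalization. Let $J:=\lceil\log_2(138\kappa)\rceil$, and run stages $j=0,\dots,J-1$ with
$$\lambda_j:=\lceil\log_2(3/\delta)\rceil+J-j.$$
By Lemmas 3 and 4(i), all $K=2^J-1$ iterations are accurate except with probability $3\sum_j2^{-\lambda_j}\le\delta$. Proposition 2 then gives the accuracy and the LMO count. The number of samples is
$$O\Big(\sum_{j<J}\lambda_j\big(2^j+4^jV/\kappa^2\big)\Big)=O\big((\kappa+V)\log(2/\delta)\big).$$

(ii) Enlarge $L_f$ to $L_f+\nu_f/D$ and $L_g$ to $L_g+\nu_g/D$ before normalizing. Both noise levels are then at most $1$, and we run the estimator with $\nu=1$. Take
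$$\lambda_j:=\lceil\log_2(3(j+1)(j+2)/\delta)\rceil.$$
All iterations are accurate except with probability $\delta\sum_{j\ge0}\frac1{(j+1)(j+2)}=\delta$.

Suppose the $t$-th sample is drawn in iteration $k$. Iteration $i$ draws at least $i/2$ samples, so $k\le t$ and $k=O(\sqrt t)$. By Lemma 4(i), $t=O(k^2\Gamma_k)=O(k^2\Gamma_t)$. The first iteration draws $O(\log(2/\delta))$ samples, so $k\ge2$ for $t\ge t_0$. Proposition 2 bounds both normalized gaps of $x_k$ by $138/(k+1)=O(\sqrt{\Gamma_t/t})$. It also bounds the number of LMO calls. Undoing the normalization completes the proof. ∎

### B.2 Proof of Theorem 2

Use the target normalization and take $N:=2^J$ with $J:=\lceil\log_2(72\kappa)\rceil$. Cap the second phase at the $\bar K$ iterations of Proposition 3. In the original units, $\bar K=O(T)$, and this phase has at most $M:=\lceil\bar K/N\rceil=O(1+R/\epsilon_f)$ stages.

Use $\lambda:=\lceil\log_2(8MN/\delta)\rceil=O(\log(2T/\delta))$ copies in every stage. There are at most $J+2M\le8MN$ paths, so all iterations are accurate with probability at least $1-\delta$. Proposition 3 gives stationarity and the LMO count. By Lemma 4(i), the first phase draws $O(\lambda(\kappa+V))$ samples in total, and so does each later stage. ∎

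## Appendix C. Proofs of Section 3

### C.1 Proof of Theorem 3

Stage $j$ has three paths of $2^{j+1}$ points. By Lemmas 3 and 4(ii), all iterations are accurate except with probability
$$\sum_{j\ge0}3\cdot2^{j+1}2^{-\lambda_j}\le\delta.$$
Proposition 2 gives the gaps and the LMO count. Stage $j$ costs $O(n+2^j\sqrt{n\lambda_j})$ component gradients. Summing over $j\le\log_2k$ gives the stated total. ∎

### C.2 Proof of Theorem 4

Use the parameters of Appendix B.2. In the second phase, join the path of each stage to that of the next by walking back to $x_1$ in $N$ equal steps. Run the gradient estimator along the joined path, and restart only the sum in (3) at each stage. This avoids one full gradient per stage.

Each of the two joined paths has at most $3MN$ points, and the paths of the first phase have at most $2N$ points in total. By Lemmas 3 and 4(ii), all iterations are accurate except with probability $8MN2^{-\lambda}\le\delta$. The cost is $O(nJ+MN\sqrt{n\lambda})$, and $MN=O(T)$. Proposition 3 completes the proof. ∎

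## Appendix D. Proofs of Section 4

Let $\mathbb P$ and $\mathbb Q$ be the laws of a method that sees $t$ independent Gaussian samples of variance $\nu^2$, under two means that differ by $\mu$. For any event $A$, the data-processing inequality gives
$$\frac{t\mu^2}{2\nu^2}={\rm KL}(\mathbb Q\,\|\,\mathbb P)\ge\mathbb Q(A)\log\frac1{\mathbb P(A)}-\log2.$$
Consequently,
$$\mathbb Q(A)\ge\tfrac12\quad\Longrightarrow\quad\mathbb P(A)\ge\tfrac14e^{-t\mu^2/\nu^2}.\tag{13}$$
Write $\mathbb P_\mu$ for the law on $\mathcal I_\mu$. On $\mathcal I_0$, the outer gap of a point $z$ is $z$. On $\mathcal I_\mu$ with $\mu>0$, its inner gap is $\mu(1-z)$.

### D.1 Proof of Theorem 5

(i) Take $X=[0,D]$, $G=0$ and $f(x,\theta)=\theta x$, with $\theta\sim\mathcal N(\pm3\epsilon_f/D,\nu_f^2)$. Success requires $z\le D/3$ for the positive mean and $z\ge2D/3$ for the negative mean. By (13),
$$\delta\ge\tfrac14\exp\big(-36t\epsilon_f^2/(\nu_fD)^2\big).$$
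Exchanging the roles of $F$ and $G$ gives the same bound for $\epsilon_g$ and $\nu_g$. Together these imply $t=\Omega(V\log(1/\delta))$.

(ii) Suppose the method makes at most $m$ calls. Let $X$ be the standard simplex in $\mathbb R^{2(m+1)}$, scaled by $D/\sqrt2$. Let $x_1$ be a vertex, and let the LMO return vertices. The output has at most $m+1$ nonzero coordinates, so its gap for $H(x)=\frac L2\|x\|^2$ is at least $LD^2/(8(m+1))$. Now take $(F,G)=(H,0)$ with $L=L_f$, or $(F,G)=(0,H)$ with $L=L_g$.

(iii) Suppose such a method exists, and assume without loss of generality that $\epsilon_t>0$. Put $t_i:=2^{i^2}$ and $\mu_i:=3\epsilon_{t_i}$. Fix $t'\ge t_0$ such that $\epsilon_t<1/2$ for all $t\ge t'$. Let $\tau$ be the first $t\ge t'$ at which the iterate is at least $1/2$.

The guarantee gives $\mathbb P_0(\tau<\infty)\le1/8$, and $\mathbb P_{\mu_i}(\tau\le t_i)\ge7/8$ for large $i$. Since $t_{i-1}\mu_i^2\to0$, Pinsker's inequality gives $\mathbb P_{\mu_i}(\tau\le t_{i-1})\le1/4$ for large $i$. The events $A_i:=\{t_{i-1}<\tau\le t_i\}$ therefore satisfy $\mathbb P_{\mu_i}(A_i)\ge1/2$.

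Because $t_i\mu_i^2=o(\log i)$, inequality (13) yields $\mathbb P_0(A_i)\ge i^{-o(1)}$. These probabilities have an infinite sum, although the events are disjoint. This is a contradiction. ∎

### D.2 Proof of Proposition 1

Let $A$ be the event that the output is at least $1/2$, so that $\mathbb P_0(A)\le\delta$. If $\mathbb P_\mu(A)\ge1/2$, then (13) gives $\delta\ge\frac14(4\delta)^{1/4}$, which is false for $\delta<1/4$. Hence $\mathbb P_\mu(A)<1/2$. Outside $A$, the inner gap exceeds $\mu/2$. ∎

### D.3 Proof of Theorem 6

We use the following result of Lan and Zhou [16, Section 3]. Consider a convex $L$-smooth function on a compact convex set of diameter $D$, with unbiased gradient samples of variance at most $\nu^2$. For $\epsilon\le LD^2$, stochastic conditional gradient sliding returns a point with expected gap at most $\epsilon$. It uses $O(LD^2/\epsilon)$ LMO calls and $O(\sqrt{LD^2/\epsilon}+\nu^2D^2/\epsilon^2)$ samples.

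Use the target normalization. Put $\epsilon:=1/(7\kappa)$ and $J:=\lceil\log_2(2+7R/\epsilon_f)\rceil$, with $R$ in the original units. For $0\le j\le J$, let $\Phi_j:=2^{-j}F+G$. Each $\Phi_j$ is $2$-smooth, and its sampled gradients have variance at most $V/\kappa^2$. Let $\lambda:=\lceil C\log(2\omega/\delta)\rceil$ for a large absolute constant $C$.

*Comparing two points.* For $H\in\{G,\Phi_j\}$ and $x,y\in X$, average the inner products of $x-y$ with sampled gradients at $y+\frac iQ(x-y)$, for $0\le i<Q$. This estimates $H(x)-H(y)$ with bias at most $1/Q$ and variance at most $V/(\kappa^2Q)$. With $Q=O(\kappa+V)$, Chebyshev's inequality gives error at most $\epsilon/4$ with probability at least $7/8$. The median of $O(\lambda)$ repetitions has this accuracy with probability at least $1-2^{-\lambda}$.

*Solving one weighted problem.* Run the method of [16] on $\Phi_j$ independently $\lambda$ times, with expected gap $\epsilon/4$. With probability at least $1-2^{-\lambda}$, some run has gap at most $\epsilon/2$. Compare every output with $x_1$ and keep the best, $x^j$. If the comparisons succeed, $x^j$ has gap at most $\epsilon$. Writing $a_j:=F(x^j)-F_{\rm opt}$ and $b_j:=G(x^j)-G_{\rm opt}\ge0$, we obtain
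$$2^{-j}a_j+b_j\le\epsilon.\tag{14}$$

*Searching over the weight.* By (14) and the choice of $J$, we have $b_J\le2\epsilon$. Set $\hat b_J:=0$. For any other queried index $j$, let $\hat b_j$ be the estimate of $G(x^j)-G(x^J)$. Then
$$b_j-3\epsilon\le\hat b_j\le b_j+\epsilon.$$
If $\hat b_0\le2\epsilon$, output $x^0$, for which $a_0\le\epsilon$ and $b_0\le5\epsilon$.

Otherwise, bisect on the index, keeping one endpoint with $\hat b>2\epsilon$ and one with $\hat b\le2\epsilon$. No monotonicity is needed. After $O(\log J)=O(\omega)$ queries we have an index $j$ with $\hat b_j>2\epsilon\ge\hat b_{j+1}$. Output $x:=\tau x^j+(1-\tau)x^{j+1}$, where $\tau:=2\epsilon/\hat b_j$. By convexity and (14),
$$G(x)-G_{\rm opt}\le\tau(\hat b_j+3\epsilon)+5(1-\tau)\epsilon\le7\epsilon=1/\kappa,$$
$$2^{-j}(F(x)-F_{\rm opt})\le\tau(2\epsilon-\hat b_j)+2(1-\tau)\epsilon=0.$$

The procedure makes $O(\omega\lambda)$ solver runs and comparisons. Its failure probability is $O(\omega\lambda2^{-\lambda})$, which is at most $\delta$ for large $C$. It uses $O(\omega\lambda\kappa)$ LMO calls and $O(\omega\lambda^2(\kappa+V))$ samples. ∎
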